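# Temperley–Lieb categories over non-semisimple algebras: negligible morphisms and Gram determinants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Khovanov and Laugwitz attach a generalized Temperley–Lieb category to a commutative algebra $Z$ with a linear operator $\omega$. Its non-degeneracy has so far been understood for semisimple $Z$. We give a necessary and sufficient condition for every Noetherian $Z$ and every $\omega$, in any characteristic. We also compute the Gram determinants for every commutative Frobenius algebra, and find defining relations when $\omega$ is faithful or is a differential operator of positive order on $k[x]$.

## 1. Introduction

Let $Z\ne0$ be a commutative algebra over a commutative ring $R$, and let $\omega:Z\to Z$ be $R$-linear. The skein category $\mathcal S$ (written $\mathbb{SU}_\omega$ in [KL]) has objects $n\ge0$ and morphism spaces
$$\mathcal S(m,n)=\bigoplus_u Z^{\otimes \mathrm{Reg}(u)}.$$
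Here $u$ runs over crossingless matchings of $m$ bottom and $n$ top points, and $\mathrm{Reg}(u)$ is the set of regions of $u$. Under composition, labels in one region multiply, and a circle around $z$ is replaced by $\omega(z)$.

A morphism is *negligible* if all its closures by labelled diagrams in the surrounding annulus evaluate to $0\in Z$. Negligible morphisms form a tensor ideal $\mathcal N$. Put $\mathcal U=\mathcal S/\mathcal N$. The categories $\mathbb{SU}_\alpha$ and $\mathbb U_\alpha$ of a recognizable circular series $\alpha$ are of this form, with $Z$ the finite-dimensional algebra $A(0)$ of [KL, §3.4].

### Previous results

- For $Z=R$, the Gram determinant is the meander determinant [DGG]; see also [Wb]. Over $\mathbb C$, the negligible ideal is zero or is generated by a Jones–Wenzl projector; see [GW].
- For semisimple $Z$ and generic spherical data in characteristic zero, Khovanov and Laugwitz proved that $\mathcal N=0$ [KL, §5.3]. They conjectured that the Gram determinants factor into Chebyshev polynomials. They left open the non-semisimple case, and the relations for $(k[x],\partial)$ [KL, §5.4].
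- Howat, Laugwitz and Ray [HLR] proved the conjecture. Still for semisimple $Z$, they determined when the category is semisimple and decomposed tensor products of simple objects. Coloured Jones–Wenzl projectors appear earlier in [E, EL].

### New results

Except in Theorem B and §§3–4, the ground ring is an algebraically closed field $k$ of any characteristic. Sphericality is never assumed.

Call $\omega$ **faithful** if the map
$$\Phi:Z\otimes Z\to \mathrm{End}_k(Z),\qquad \Phi(a\otimes b)(z)=a\,\omega(bz)$$
is injective. Call an idempotent $e\neq0$ **split** if $Ze=ke$. For split idempotents $e_i,e_j$, possibly equal, define $a_{ij}\in k$ by $e_i\omega(e_j)=a_{ij}e_i$.

Let $U_0=1$, $U_1=c$, $U_{\ell+1}=cU_\ell-U_{\ell-1}$. The pair $(i,j)$ is **critical** if $U_\ell(\sqrt{a_{ij}a_{ji}})=0$ for some $\ell\ge1$. For the least such $\ell$, the word $ijij\cdots$ with $\ell+1$ letters is a **critical word**.

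**Theorem A.** *Let $Z$ be Noetherian. Then $\mathcal N=0$ if and only if $\omega$ is faithful and there is no critical pair. More precisely:*

1. *If $\omega$ is faithful, $\mathcal N$ is generated as a tensor ideal by the Jones–Wenzl projectors of the critical words.*
2. *If $\omega$ is not faithful, $\mathcal N(m,m)\neq0$ for some $m\le3$.*

Thus roots of unity matter only at direct factors of $Z$ isomorphic to $k$.

Next let $R$ be any commutative ring. Let $Z$ be free of rank $d$, with a Frobenius form $\varepsilon$ and dual bases $\zeta_s,\zeta_s^*$. Put $\Delta=\sum\zeta_s\otimes\zeta_s^*$ and $h=\sum\zeta_s\zeta_s^*$. There is a unique $\Omega\in Z\otimes Z$ with
$$\omega(z)=(\mathrm{id}\otimes\varepsilon)(\Omega\cdot(1\otimes z)).$$
Let $\Omega'$ be its flip, let $H=h\otimes h$, and set
$$P_j=\sum_{0\le i\le j/2}(-1)^i\binom{j-i}{i}H^i\,\Omega^{\lceil j/2\rceil-i}\,\Omega'^{\,\lfloor j/2\rfloor-i}\in Z\otimes Z.$$
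Write $N(P)$ for the determinant of multiplication by $P$ on $Z\otimes Z$. Let $G_n$ be the Gram matrix of the form $\varepsilon(\bar yx)$ on $\mathcal S(0,2n)$, where the bar is top-to-bottom reflection. We use the basis of matchings with regions labelled by the $\zeta_s$.

**Theorem B.** *Let $d\ge2$. Put $\beta_j=d^{\,n-j}\binom{2n}{n-j}$ for $0\le j\le n$, and $\beta_j=0$ for $j>n$. For every $\omega$,*
$$\det G_n=\det\big(\varepsilon(\zeta_s\zeta_t)\big)^{\beta_0}\prod_{j=1}^nN(P_j)^{\beta_j-2\beta_{j+1}+\beta_{j+2}}.$$
*All the exponents are positive.*

For $d=1$ the same expression is the formula of [DGG]. For spherical data on $k^d$, the components of $P_j$ are non-zero multiples of the values $U_j(\sqrt{a_{il}a_{li}})$. This recovers the conjecture of [KL], with multiplicities. For local $Z\ne k$ the element $h$ is nilpotent, and only a power of the residue of $\Omega$ remains in the product.

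**Theorem C.** *Let $Z=\prod_i Z_i$ be finite-dimensional, with $Z_i$ local of dimension $d_i$.*

1. *The map $\omega$ is faithful if and only if $\omega(s)$ is a unit whenever $s$ spans a one-dimensional ideal. In that case $Z$ is Frobenius.*
2. *Let $\omega$ be faithful. Call a word $w=i_0\cdots i_m$ admissible if no consecutive subword is critical. The indecomposable objects $Y_w$ of the additive Karoubi envelope of $\mathcal U$ are indexed by admissible words. There are no non-zero maps between distinct $Y_w$, and*
$$\mathrm{End}(Y_w)=Z_{i_0}\otimes\cdots\otimes Z_{i_m},\qquad Y_w\otimes X\cong Y_{w^-}^{\oplus d_{i_m}}\oplus\bigoplus_{wj\text{ admissible}}Y_{wj}.$$
*Here $X$ is the one-strand object and $w^-=i_0\cdots i_{m-1}$. The first summand is absent if $m=0$.*

Theorems A and C decide whether $\mathbb{SU}_\alpha=\mathbb U_\alpha$ for every recognizable circular series. In particular, equality forces $A(0)$ to be Frobenius. For faithful $\omega$, the tensor product rule determines the dimensions of all state spaces, including at roots of unity.

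The last theorem answers the question of [KL, §5.4]. Write $\partial^{(j)}$ for the divided powers of $d/dx$.

**Theorem D.** *Let $Z=k[x]$ and $\omega=\sum_{j=0}^rc_j(x)\partial^{(j)}$, with $r\ge1$ and $c_r\ne0$. Then $\mathcal U$ is the quotient of $\mathcal S$ by the single relation $(1\otimes x-x\otimes1)^{r+1}=0$ on one strand. The $k[x]$-module $\mathcal U(0,2n)$ is free of rank $\frac{(r+1)^n}{n+1}\binom{2n}{n}$.*

We do not describe $\mathcal N$ for general non-faithful $\omega$.

Sections 3–4 adapt Wenzl's recursion [We] and the orthogonalization along Dyck paths of [DGG, Wb]. The scalars in those arguments become elements of $Z^{\otimes(m+1)}$, whose norms we compute. Sections 6–8 use the action of $Z$ along the boundary of a diagram.

## 2. Preliminaries

Put $V_n=\mathcal S(0,2n)$. The *disc pairing* $\langle x,y\rangle=\bar yx\in Z$ is symmetric. The $2n$ endpoints cut the boundary of the disc into *intervals*, one of which is the outer interval. Multiplying by a label at an interval is self-adjoint for the pairing.

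We write $z_{(p)}$ for the label $z$ placed at the interval or region $p$. Similarly, $\Omega_{(p,q)}$ has its first factor at $p$ and its second at $q$. The regions of the identity diagram $1_m$ are numbered $0,\dots,m$ from left to right.

**Lemma 1.**

(a) *Suppose a morphism with non-empty boundary becomes zero whenever one interval is capped off, with any label inside the cap. Then it is negligible.*

(b) *Let $\mathcal I\subset\mathcal N$ be a tensor ideal containing the radical of the disc pairing on every $V_n$. Then $\mathcal I=\mathcal N$.*

*Proof.* (a) Every arc of an annular closure cuts off a disc. An innermost arc caps off a single interval.

(b) The space $\mathcal N(0,2n)$ lies in the radical. By duality, a tensor ideal is determined by its parts in the $V_n$. ∎

**Lemma 2.** *If $\omega$ is faithful, the disc pairing is non-degenerate on the summand $Z^{\otimes\mathrm{Reg}(u)}$ of each matching $u$.*

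*Proof.* Induct on the number of arcs; with no arcs, pair with $1$. Choose an innermost arc. For $z\in Z$, let $c_z$ delete this arc and replace its outside and inside labels $a\otimes b$ by $a\omega(bz)$. Then $\langle x,y\otimes z\rangle=\langle c_zx,y\rangle$. If $x\ne0$, expand it in a basis of the other tensor factors. Faithfulness gives $c_zx\neq0$ for some $z$, and induction applies. ∎

## 3. Projectors over a Frobenius algebra

Let $Z=\prod_i Z_i$ be a Frobenius $R$-algebra, where each $Z_i$ is free with unit $e_i$. A word $w=i_0\cdots i_m$ has *length* $m$. Put $B_w=Z_{i_0}\otimes\cdots\otimes Z_{i_m}$, with unit $e_w$.

We have $\mathcal S(m,m)=Z^{\otimes(m+1)}\oplus L_m$, where the ideal $L_m$ is spanned by diagrams with fewer than $m$ through strands. A *projector* for $w$ is an element $f_w=e_wf_we_w$ with $f_w\equiv e_w \pmod{L_m}$ such that
$$gf_w=0=f_w\bar g\quad\text{for all }g:m\to m',\ m'<m.$$

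If $y=e_wy$, $L_my=0$ and $y\equiv b\pmod{L_m}$ with $b\in B_w$, then $y=f_wy=f_wb$. It follows that $f_w$ is unique, idempotent, fixed by the bar, and commutes with $B_w$. In the Karoubi envelope of $\mathcal S$, its image $Y_w$ has endomorphism algebra $B_w$, and there are no non-zero maps between distinct $Y_w$.

Let $\mathrm{ptr}$ close the last strand to the right. Suppose $f_w$ and $f_{w^-}$ exist. By the preceding paragraph, $\mathrm{ptr}(bf_w)=E(b)f_{w^-}$ for a $B_{w^-}$-linear map $E:B_w\to B_{w^-}$. Since $Z_{i_m}$ is Frobenius, there is a unique $\Theta_w\in B_w$ with
$$\mathrm{ptr}(bf_w)=\varepsilon_{(m)}(\Theta_wb)\,f_{w^-}\qquad(b\in B_w).\tag{1}$$
Here $\varepsilon_{(m)}$ applies $\varepsilon$ to factor $m$. For example, $f_i=e_i$, $f_{ij}=e_{ij}$ and $\Theta_{ij}=e_{ij}\Omega$.

**Lemma 3.** *Let $w$ have length $m\ge1$. Suppose $f_w$ and $f_{w^-}$ exist and $\Theta_w$ is a unit of $B_w$. Then every $f_{wj}$ exists, and*
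$$\Theta_{wj}=e_{wj}\big(\Omega_{(m,m+1)}-\Theta_w^{-1}h_{(m)}\Delta_{(m-1,m+1)}\big),\tag{2}$$
$$Y_w\otimes X\cong Y_{w^-}^{\oplus\,\mathrm{rank}\,Z_{i_m}}\oplus\bigoplus_jY_{wj}.\tag{3}$$

*Proof.* For $b\in B_w$ put $C(b)=(bf_w\otimes1)(1_{m-1}\otimes\cup)$. Then $C(b)f_{w^-}=C(b)$, and $C(b)c=C(bc)$ for $c\in B_{w^-}$. By (1),
$$\overline{C(b')}\,C(b)=\varepsilon_{(m)}(\Theta_wbb')f_{w^-}.$$
Place dual bases $\zeta_s,\zeta_s^*$ of $Z_{i_m}$ in region $m$, and set
$$\iota_s=C(\Theta_w^{-1}\zeta_s),\qquad \pi_s=\overline{C(\zeta_s^*)},\qquad f'=f_w\otimes1-\sum_s\iota_s\pi_s.$$
Then $\pi_s\iota_t=\delta_{st}f_{w^-}$. The dual basis identities give
$$f'C(b)=C(b)-C\Big(\Theta_w^{-1}\sum_s\zeta_s\,\varepsilon_{(m)}(\zeta_s^*\Theta_wb)\Big)=0,$$
$$\overline{C(b)}f'=\overline{C(b)}-\sum_s\varepsilon_{(m)}(b\zeta_s)\,\overline{C(\zeta_s^*)}=0.$$
So labelled caps and cups on the last two strands kill $f'$. Those on other adjacent strands already kill $f_w\otimes1$. Every diagram from $m+1$ to fewer points begins with such a cap. Hence $f_{wj}=f'(e_j)_{(m+1)}$ is a projector, and (3) follows.

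Now put $z$ in region $m+1$ and close the last strand. The term $f_w\otimes1$ gives $\omega(z)_{(m)}f_w$. In $\iota_s\pi_s$ the cup and cap straighten into one strand, with $z$ to its left. Therefore
$$\mathrm{ptr}(z_{(m+1)}f')=\big(\omega(z)_{(m)}-\Theta_w^{-1}h_{(m)}z_{(m-1)}\big)f_w.$$
Since $z=(\mathrm{id}\otimes\varepsilon)(\Delta\cdot(1\otimes z))$, this is (2). ∎

## 4. Proof of Theorem B

Use §3 with the single factor $Z$, and write $f_m,\Theta_m,B_m$ for the word of length $m$. Define
$$\Gamma_1=\Omega,\qquad \Gamma_{j+1}=\Omega-H/\Gamma_j',$$
where the prime is the flip.

We may assume that all $\Theta_m$ and $\Gamma_j$ are units. Indeed, replace $R$ by $R((t^{-1}))$ and $\Omega$ by $\Omega+t$. Inductively, each of these elements is $t$ plus a power series in $t^{-1}$, hence a unit. As $d\ge2$, we have $\beta_j>2\beta_{j+1}$ for $1\le j\le n$. So the exponents are positive, both sides of the theorem lie in $R[t]$, and we can put $t=0$ afterwards.

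### Step 1: the norms of the $\Theta_m$

Let $\nu_m=N_{B_m/R}(\Theta_m)$ and $g_j=N(\Gamma_j)$. We claim that
$$\nu_1\cdots\nu_m=\prod_{j=1}^m g_j^{\,d^{m-j}}.\tag{4}$$

Put $\Theta_{m,j}=\Theta_m+(\Gamma_j-\Omega)_{(m-1,m)}$, and let $\nu_{m,j}$ be its norm to $R$. Thus $\nu_{m,1}=\nu_m$ and $\nu_{1,j}=g_j$. Formula (2) and the identity $(z\otimes1)\Delta=(1\otimes z)\Delta$ give
$$\Theta_{m+1,j}=(\Gamma_j)_{(m,m+1)}\big(1-c\,\Delta_{(m-1,m+1)}\big),\qquad c=\frac{h_{(m)}}{\Theta_m\,(\Gamma_j)_{(m,m-1)}}\in B_m.$$
Multiplication by $\Delta_{(m-1,m+1)}$ on the free $B_m$-module $B_{m+1}$ is $b\mapsto\mathrm{ev}(b)\Delta_{(m-1,m+1)}$, where $\mathrm{ev}$ multiplies factor $m+1$ into factor $m-1$. It factors through $B_m$ and has trace $h_{(m-1)}$. Hence
$$N_{B_{m+1}/B_m}\big(1-c\Delta_{(m-1,m+1)}\big)=1-c\,h_{(m-1)}=\Theta_{m,j+1}/\Theta_m.$$
So $\nu_{m+1,j}=g_j^{\,d^m}\nu_{m,j+1}/\nu_m$. Iterating proves (4).

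Define polynomials $p_j(\tau)$ by $p_0=p_1=1$ and $p_{j+1}=p_j-\tau p_{j-1}$. Then
$$p_j(\tau)=\sum_i\binom{j-i}{i}(-\tau)^i,\qquad p_j(c^{-2})=c^{-j}U_j(c).\tag{5}$$
The element $\tau=H/(\Omega\Omega')$ is flip-invariant, so induction gives $\Gamma_j=\Omega\,p_j(\tau)/p_{j-1}(\tau)$. As $N(\Omega')=N(\Omega)$, we obtain
$$g_j=N(P_j)/N(P_{j-1}).\tag{6}$$

### Step 2: orthogonalization

Let $W(n,m)$ be $\mathcal S(m,n)$ modulo diagrams with fewer than $m$ through strands. Its matchings correspond to non-negative paths with $n$ steps $\pm1$ from height $0$ to height $m$. Each contributes a free right $B_m$-module of rank $d^{(n-m)/2}$.

For $x,y\in W(n,m)$, let $[x,y]\in B_m$ be the class of $\bar yx$ modulo $L_m$, and put $(x,y)=\varepsilon^{\otimes(m+1)}[x,y]$. Let $D(n,m)$ be the determinant of this form, using labels $\zeta_s$ for $x$ and labels $\zeta_s^*$ for $y$. Empty determinants equal $1$, and $D(0,0)=1$.

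Define two maps into $W(n+1,m)$:
$$\varphi(x\otimes z)=(x\otimes1)z_{(m)}\qquad(x\in W(n,m-1),\ z\in Z),$$
$$\psi(x)=(xf_{m+1}\otimes1)(1_m\otimes\cup)\qquad(x\in W(n,m+1)).$$
The map $\varphi$ gives exactly the diagrams whose last top point is on a through strand. Without $f_{m+1}$, the map $\psi$ would give exactly the remaining diagrams.

Each non-identity term of $f_{m+1}$ has a cap at the bottom. In $\psi(x)$, that term either has fewer than $m$ through strands or joins the last top point to the bottom. So it lies in the image of $\varphi$. Thus $(\varphi,\psi)$ is a unitriangular change of basis, for both sets of labels.

The two images are orthogonal, because $f_{m+1}$ is killed by maps $m+1\to m-1$. Moreover, using (1) for the second equation,
$$(\varphi(x\otimes z),\varphi(y\otimes z'))=(x,y)\,\varepsilon(zz'),\qquad(\psi x,\psi y)=(x\Theta_{m+1},y).$$
Therefore
$$D(n+1,m)=D(n,m-1)^d\,D(n,m+1)\,\nu_{m+1}^{\ \mathrm{rank}_{B_{m+1}}W(n,m+1)}.$$

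By induction, $D(2n,0)$ is a product over all down steps of all Dyck paths of length $2n$. A down step from height $m$ contributes $\nu_m^{d^{a+b}}$, where $a$ counts earlier down steps and $b$ counts later up steps. There are $a+m$ earlier up steps, so $a+b=n-m$.

Let $\kappa_m$ be the total number of down steps from height $m$. Cutting a path at such a step gives the generating function $y^m\,\mathrm{Cat}(y)^{2m+1}$, where $\mathrm{Cat}$ is the Catalan series. Its coefficient of $y^n$ is the ballot number
$$\kappa_m=\binom{2n}{n-m}-\binom{2n}{n-m-1}.$$
So $D(2n,0)=\prod_m\nu_m^{d^{n-m}\kappa_m}$. By (4), the exponent of $g_j$ in this product is
$$d^{n-j}\sum_{m\ge j}\kappa_m-d^{n-j-1}\sum_{m>j}\kappa_m=\beta_j-\beta_{j+1}.$$
Now substitute (6). Finally, changing the labels $\zeta_s^*$ to $\zeta_s$ multiplies the determinant by $\det(\varepsilon(\zeta_s\zeta_t))^{(n+1)d^n}$ for each of the $\frac1{n+1}\binom{2n}n$ matchings. The total exponent is $\beta_0$. ∎

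## 5. Finite-dimensional algebras

We prove Theorem C, together with Theorem A(1) for finite-dimensional $Z$. Let $\chi_i:Z\to k$ be the residue map of $Z_i$.

**Faithfulness.** The one-dimensional ideals are the lines in the socles of the $Z_j$. Let $0\ne s\in\mathrm{soc}\,Z_j$, and suppose $\chi_i(\omega(s))=0$. Then $\Phi(s'\otimes s)=0$ for all $s'\in\mathrm{soc}\,Z_i$, so $\omega$ is not faithful.

Conversely, suppose $\omega(s)$ is a unit for all such $s$. Then $\chi_j\omega$ is injective on $\mathrm{soc}\,Z_j$. Each socle is therefore one-dimensional, and $Z$ has a Frobenius form $\varepsilon$. Since $\omega(s)=\varepsilon(s)(\mathrm{id}\otimes\chi_j)(\Omega)$, all residues $\Omega_{ij}=(\chi_i\otimes\chi_j)(\Omega)$ are non-zero. So $\Omega$ is a unit. Under the isomorphism $\mathrm{End}_k(Z)\cong Z\otimes Z$ given by $\varepsilon$, the map $\Phi$ is multiplication by $\Omega$. This proves C(1).

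**Existence of projectors.** Assume now that $\omega$ is faithful, and put $h_i=\chi_i(h)$. The trace of multiplication by $z$ is $\varepsilon(hz)$, so $h$ kills the nilradical. Hence $h_i=0$ if $d_i>1$. If $d_i=1$, then $h_i=1/\varepsilon(e_i)$. If $d_i=d_j=1$, then $a_{ij}=\Omega_{ij}\varepsilon(e_j)$. Consequently
$$\tau_{ij}:=\frac{h_ih_j}{\Omega_{ij}\Omega_{ji}}=\begin{cases}1/(a_{ij}a_{ji})&\text{if }d_i=d_j=1,\\0&\text{otherwise.}\end{cases}$$

The algebra $B_w$ is local. Let $\theta_w$ be the residue of $\Theta_w$. If $w$ ends in $ij$ and $\theta_w\neq0$, then (2) gives
$$\theta_{wl}=\Omega_{jl}-\delta_{il}\,h_ih_j/\theta_w.$$
Inductively,
$$\theta_w=\Omega_{ij}\,p_r(\tau_{ij})/p_{r-1}(\tau_{ij}),$$
where $r$ is the length of the longest suffix of $w$ of the form $\cdots ijij$.

Now use (5) and $p_r(0)=1$. For every admissible $w$, we find that $f_w$ and all $f_{wl}$ exist, and that $\Theta_w$ is a unit when $w$ has positive length. For a critical word $v$, the word $v^-$ is admissible. So $f_v$ exists, and $\Theta_v=0$ because $B_v=k$.

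Thus closing the last strand of $f_v$ gives zero. So does closing the first, since the left-right mirror image of $f_v$ is again the projector of a critical word. All other caps kill $f_v$ by definition. By Lemma 1(a), $f_v$ is negligible.

**The quotient.** Let $\mathcal I\subset\mathcal N$ be the tensor ideal generated by these $f_v$. If $w$ is admissible and $wl$ is not, then $wl$ has a critical suffix $v$, and $f_{wl}=f_{wl}(1\otimes f_v)\in\mathcal I$. Modulo $\mathcal I$, formula (3) therefore becomes the tensor product rule of C(2). In particular, each object $n$ becomes a direct sum of $Y_w$ with $w$ admissible.

The unit object $\bigoplus_iY_i$ has no non-zero maps to $Y_w$ if $w$ has positive length. So a non-zero element of $V_n/\mathcal I$ has a non-zero composite with a projection from $2n$ to some $Y_i$. Hence
$$\text{the disc pairing is non-degenerate on }V_n/\mathcal I.\tag{7}$$
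Lemma 1(b) gives $\mathcal I=\mathcal N$.

Finally, suppose $bf_w$ is negligible, with $w$ admissible of positive length and $b\ne0$. By (1), some $\mathrm{ptr}(z_{(m)}bf_w)$ is a non-zero negligible multiple of $f_{w^-}$. Repeating this contradicts $\mathcal N(0,0)=0$. So $\mathrm{End}(Y_w)=B_w$ also in the quotient. These algebras are local, and the Krull–Schmidt theorem completes C(2). ∎

## 6. Proof of Theorem A(1)

Let $Z$ be Noetherian and $\omega$ faithful. Distinct split idempotents are orthogonal, so there are finitely many. Write
$$Z=Z_0\times Z',\qquad Z'=ke_1\times\dots\times ke_r,$$
where $Z_0$ has no split idempotent. Either factor may be zero. Faithfulness gives $a_{ij}\ne0$, since otherwise $\Phi(e_i\otimes e_j)=0$.

By C(1), the operator $\omega'(e_j)=\sum_i a_{ij}e_i$ on $Z'$ is faithful. Diagrams with all labels in $Z'$ compose in $\mathcal S$ exactly as in the skein category $\mathcal S'$ of $(Z',\omega')$. Thus §5 provides the critical projectors, and they are negligible in $\mathcal S$ by Lemma 1(a). Let $\mathcal I$ and $\mathcal I'$ be the tensor ideals they generate in $\mathcal S$ and $\mathcal S'$. We verify the hypothesis of Lemma 1(b).

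Let $\mathfrak n$ be the nilradical of $Z_0$. It is nilpotent.

**Lemma 4.** *Suppose $y\in Z_0\otimes Z_0$ is killed by $\mathfrak n\otimes1$ and by all $z\otimes1-1\otimes z$. Then multiplication $Z_0\otimes Z_0\to Z_0$ kills $y$.*

*Proof.* Write $y=\sum a_s\otimes b_s$ with both families linearly independent. The hypotheses show that $A=\mathrm{span}(a_s)$ and $B=\mathrm{span}(b_s)$ are ideals killed by $\mathfrak n$.

If $A\not\subset\mathfrak n$, the finite-dimensional ideal $A$ contains an idempotent $e\neq0$. Then $eZ_0$ is finite-dimensional and reduced, hence a product of copies of $k$. This gives a split idempotent of $Z_0$, a contradiction. So $A\subset\mathfrak n$ and $AB=0$. ∎

**Step 1: decomposing the diagrams.** Let $n\ge1$. The space $V_n$ is an orthogonal sum over colourings of the boundary intervals by the factors $0,1,\dots,r$ of $Z$. Fix a colouring, and let $J$ be the set of intervals coloured $0$.

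A compatible matching has a *type* $\pi$, the partition of $J$ given by its regions. A region, together with its bounding arcs, is determined by the intervals it touches. So all matchings of type $\pi$ have the same $0$-coloured regions. The complement of these regions is a union of discs $D_t$. A matching of type $\pi$ amounts to an arbitrary compatible matching in each $D_t$. The diagrams of type $\pi$ therefore span
$$Z_0^{\otimes\pi}\otimes\bigotimes_tV'(D_t),$$
with one factor $Z_0$ for each block of $\pi$. Here $V'(D_t)$ is the space of $\mathcal S'$-diagrams with the boundary colouring of $D_t$.

If $D_t$ meets the original outer interval, we place its outer interval there. Otherwise we place it at the boundary arc separating $D_t$ from the original outer interval. Put
$$M_\pi=Z_0^{\otimes\pi}\otimes\bigotimes_t\big(V'(D_t)/\mathcal I'\big),\qquad M=\bigoplus_\pi M_\pi.$$
We have divided out only elements of $\mathcal I$. So the pairing descends to $M$, and it suffices to prove that it is non-degenerate there.

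**Step 2: the pairing on each $M_\pi$ is non-degenerate.** Let $u,v$ have type $\pi$. In $\bar vu$, each arc bounding a $0$-coloured region closes up with its own mirror image. These circles do not depend on $u$ or $v$. If one of them lies in a region of colour $i\ne0$, it contributes a scalar depending only on $i$ and on the value of its contents.

Every other circle lies in the double of some $D_t$. It contributes $a_{ij}$, where $i$ and $j$ are its outside and inside colours. By our choice of outer intervals, these factors multiply to the disc pairing of $\mathcal S'$ on $D_t$. Identifying each $ke_i$ with $k$, we get
$$\Big\langle z\otimes\bigotimes_t x_t,\ z'\otimes\bigotimes_t y_t\Big\rangle=\gamma(z,z')\prod_t\langle x_t,y_t\rangle$$
for a fixed $Z$-valued bilinear form $\gamma$ on $Z_0^{\otimes\pi}$.

Take each $x_t=y_t$ to be a single diagram. Lemma 2 then shows that $\gamma$ is non-degenerate. The remaining factors are non-degenerate forms on finite-dimensional spaces, by (7). So their tensor product with $\gamma$ is non-degenerate.

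**Step 3: different types cannot cancel.** The radical of $M$ is a module over $Z_0^{\otimes J}$, whose action preserves each $M_\pi$. Suppose the radical is non-zero. As $\mathfrak n$ is nilpotent, the radical has non-zero elements killed by $\mathfrak n_{(p)}$ for all $p\in J$. Among these, choose $x=\sum x_\sigma$ with the fewest non-zero components. Choose $\pi$ with $x_\pi\ne0$ and with as few blocks as possible.

Let $\sigma\ne\pi$ with $x_\sigma\ne0$. Then $\pi$ does not refine $\sigma$. So some $p,q\in J$ lie in one block of $\pi$ and in different blocks of $\sigma$. For $z\in Z_0$, the element $(z_{(p)}-z_{(q)})x$ has zero $\pi$-component. By minimality it is zero.

Expand $x_\sigma$ in a basis of its other tensor factors and apply Lemma 4. It follows that multiplying together the factors at $p$ and $q$ kills $x_\sigma$. Pairing with any $y\in M_\pi$ merges these two regions, so $\langle x_\sigma,y\rangle=0$.

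Hence $\langle x_\pi,y\rangle=\langle x,y\rangle=0$ for all $y\in M_\pi$. This contradicts Step 2. ∎

## 7. Proof of Theorem A(2)

Suppose $K=\ker\Phi\ne0$. It is an ideal of $Z\otimes Z$. View it as a $Z$-module through the first factor, and choose an associated prime $\mathfrak p=\mathrm{Ann}(x)$ with $x\in K$. Write $x=\sum_{t=1}^r a_t\otimes v_t$ with the $v_t$ linearly independent. The prime $\mathfrak p=\bigcap_t\mathrm{Ann}(a_t)$ equals $\mathrm{Ann}(s)$ for some $s\in\{a_1,\dots,a_r\}$.

Let $F$ be the fraction field of $Z/\mathfrak p$, and put $Z_F=F\otimes_k Z$. Define an $F$-linear map
$$\Phi_F:Z_F\to\mathrm{Hom}_k(Z,F),\qquad \Phi_F(\lambda\otimes v)(z)=\lambda\cdot(\omega(vz)\bmod\mathfrak p).$$
We have $\sum_ta_t\omega(v_tz)=0$ for all $z$. If the vectors $(\omega(v_tz)\bmod\mathfrak p)_t$ spanned $F^r$, Cramer's rule would give an element outside $\mathfrak p$ that kills $x$. So $\Phi_F$ is not injective.

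Clearing denominators, choose $\eta\in Z\otimes Z$ whose image $\tilde\eta\in Z_F$ is a non-zero element of $\ker\Phi_F$. Then $(s\otimes1)\eta\in K$. Label the three regions of $1_2$ by
$$y=s_{(1)}\,\eta_{(1,0)}\,\eta_{(1,2)}.$$
Since $sZ\cong Z/\mathfrak p$, the space $Z\otimes sZ\otimes Z$ embeds in $Z_F\otimes_FZ_F$. The embedding sends $y$ to $\tilde\eta\otimes\tilde\eta\ne0$.

Every multiple of $y$ by labels is killed by the labelled caps on the far left and far right, because $K$ is an ideal. The other two caps merge regions $0$ and $2$. We apply Lemma 1(a) in three cases.

*Case 1: $z\tilde\eta\notin F\tilde\eta$ for some $z\in Z$.* Then $(z_{(0)}-z_{(2)})y$ is negligible. It is non-zero, since $z\tilde\eta\otimes\tilde\eta\ne\tilde\eta\otimes z\tilde\eta$.

*Case 2: $\tilde\eta^2=0$.* Then $y$ itself is negligible.

*Case 3: $\tilde\eta^2\ne0$ and $z\tilde\eta=\chi(z)\tilde\eta$ for all $z$, with $\chi(z)\in F$.* If $\lambda\in F$ is transcendental over $k$, then $\lambda-z$ is a non-zero-divisor in $Z[\lambda]$, and hence in its flat extension $Z_F$. So $\chi$ takes values in $k$.

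Expand $\tilde\eta$ in a $k$-basis of $F$. Each coefficient $v\in Z$ satisfies $zv=\chi(z)v$. As $\tilde\eta^2\neq0$, some coefficient has $\chi(v)\ne0$. Then $e=v/\chi(v)$ is a split idempotent, and every coefficient $v'$ satisfies $v'=ev'=\chi(v')e$. Thus $\tilde\eta\in F\otimes e$. It follows that $\Phi_F(1\otimes e)=0$, so $s\otimes e\in K$.

If $se\ne0$, then $e\otimes e\in K$, and the strand labelled $e\otimes e$ is negligible. If $se=0$, label $1_3$ by $e\otimes s\otimes s\otimes e$. The left and right caps kill this morphism because $s\otimes e\in K$. Each of the other four caps multiplies $e$ by $s$. So this non-zero morphism is negligible.

This proves (2). Since projectors are non-zero, (1) and (2) give the criterion in Theorem A. ∎

## 8. Proof of Theorem D

On a strand put $\xi=1\otimes x-x\otimes1$, so that $Z\otimes Z=k[x,\xi]$. By Taylor's formula, closing the strand to the right is the $k[x]$-linear map sending $\xi^j$ to $c_j(x)$ for $j\le r$, and to $0$ for $j>r$. The ideal $(\xi^{r+1})$ is flip-invariant, so Lemma 1(a) shows that $\xi^{r+1}$ is negligible.

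The regions of a matching $u$ form a tree whose edges are its arcs. So its space of labels is $k[x][\xi_a:a\text{ an arc of }u]$. Here $x$ sits in the outer region, and $\xi_a$ is the inside variable minus the outside variable. The disc pairing descends to
$$M=\bigoplus_u k[x][\xi_a]/(\xi_a^{r+1}:a\text{ an arc of }u),$$
which is free of the stated rank. By Lemma 1(b), it suffices to prove non-degeneracy on $M$.

The differences $x_{(p)}-x_{(q)}$ of boundary labels commute, act nilpotently on $M$, and preserve the radical. On each summand they generate the ideal generated by the $\xi_a$. A non-zero radical would therefore contain a non-zero element
$$y=\sum_ug_u(x)\Big(\prod_a\xi_a^r\Big)u.$$
Pair $y$ with a matching $v$ whose labels are all $1$.

If $u\ne v$, some circle of $\bar vu$ contains two arcs of $u$. It carries the factor $\pm\xi^{2r}$. As $2r\ge r+1$, this term vanishes.

If $u=v$, remove the circles from the inside outwards. Each contributes $c_r$. This label can be moved across the remaining circles, since each of them carries $\xi^r$.

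Thus $0=\langle y,v\rangle=g_vc_r^{\,n}$ for every $v$. So $y=0$, a contradiction. ∎
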